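\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathscr C}
\newcommand{\cc}{\mathsf c}
\newcommand{\ww}{\mathsf w}
\newcommand{\rr}{\mathsf r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Diameters of Random Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong designed graphs $X$ and $Y$ for which a component of the friends-and-strangers graph $\FS(X,Y)$ has exponential diameter. We show that huge diameter is in fact typical. Let $X$ and $Y$ be independent copies of $\G(n,d/n)$, and let $D$ be the largest diameter of a component of $\FS(X,Y)$. We determine the order of $\log\log D$ for every $d$ above an absolute constant, apart from a constant-factor window around the connectivity threshold $d\asymp\sqrt{n\log n}$. With high probability, $D=\exp(n^{1+o(1)})$ for $\log^4 n\le d\le c\sqrt{n\log n}$, whereas $D\le n^3$ for $d\ge C\sqrt{n\log n}$. Sparser graphs exhibit an intermediate phase, in which $D$ is superpolynomial but subexponential: if $d\to\infty$ slowly, then $\log\log D=(1+o(1))\log d\cdot\log n/\log\log n$. These results address problems of Alon, Defant, and Kravitz and of Jeong. The upper bound in the intermediate phase comes from a structure theorem for arbitrary friends-and-strangers graphs.
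\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Seat $n$ people on the vertices of a graph, and allow two of them to trade seats whenever the seats are adjacent and the two are friends. How many trades can it take to pass between two seatings, given that it can be done at all? The setting for this question is due to Defant and Kravitz.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be $n$-vertex graphs. We call the vertices of $X$ \emph{positions} and those of $Y$ \emph{people}, and adjacent people are \emph{friends}. A \emph{configuration} is a bijection $V(X)\to V(Y)$. A \emph{swap} exchanges two friends who occupy adjacent positions. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the configurations as vertices and the swaps as edges. We write $D(X,Y)$ for the largest diameter of one of its components.
\end{definition}

Sliding puzzles \cite{Wil} and token swapping are the cases in which one graph is a star or a clique, and there $D(X,Y)$ is polynomial in $n$. Jeong \cite{Jeo} proved polynomial bounds for paths and cycles. He also showed, by an intricate explicit construction, that $D(X,Y)$ can be $e^{\Omega(n)}$. Yang and Zhang \cite{YZ} then proved that reachability in $\FS(X,Y)$ is PSPACE-complete, while Akella and Li \cite{AL} and Mawhinney \cite{Maw} gave polynomial bounds under minimum degree conditions. This picture might suggest that large diameter needs careful engineering. The following problem asks what happens for typical graphs. It is Problem 7.9 of Alon, Defant, and Kravitz \cite{ADK}, who phrased it for the expectation, together with a problem from \cite[Subsection 5.4]{Jeo}.

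\begin{problem}[\cite{ADK,Jeo}]\label{prob:main}
Let $X$ and $Y$ be independent copies of $\G(n,p)$. Estimate $D(X,Y)$ in terms of $n$ and $p$. For which $p$ is it small with high probability?
\end{problem}

Previous work on this model has mostly concerned connectivity. Alon, Defant, and Kravitz \cite{ADK} located the threshold at $p=n^{-1/2+o(1)}$, and Milojevi\'c \cite{Mil} showed that $p=\Omega(\sqrt{\log n/n})$ is necessary. Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BCGM} and Krishnan \cite{Kri} recently proved that this is the right order. For $p$ above a constant multiple of the threshold, Akella and Li \cite{AL} showed that two \emph{fixed} configurations are likely to be at distance $O(n^5)$. Below the threshold, we know of no earlier superpolynomial lower bound on $D(X,Y)$, and of no nontrivial upper bound once $np>1$.

\subsection{Main Results and Organization}

Our main result describes $D(X,Y)$ across the range of $p$.

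\begin{theorem}\label{thm:main}
There are absolute constants $c,C,d_0>0$ with the following property. Fix $\varepsilon>0$, let $X$ and $Y$ be independent copies of $\G(n,p)$, and put $d=np$ and $D=D(X,Y)$. Each of the following holds with high probability.
\begin{enumerate}
\item If $d\le 1-\varepsilon$, then $D\le\omega n$, for any prescribed $\omega=\omega(n)\to\infty$.
\item If $d_0\le d\le(\log n)^{1/100}$, then
\[
(1-o(1))\,\frac{\log (d/100)\,\log n}{\log\log n}\ \le\ \log\log D\ \le\ (1+o(1))\,\frac{\log (2d)\,\log n}{\log\log n}.
\]
\item If $(\log n)^{1/100}\le d\le\log^4n$, then $n^{1/200}\le\log D\le n\log n$.
\item If $\log^4 n\le d\le c\sqrt{n\log n}$, then $n/\log^2n\le\log D\le n\log n$. Moreover, $D=e^{\Omega(n)}$ if $n^\varepsilon\le d\le\sqrt n$.
\item If $d\ge C\sqrt{n\log n}$, then $\FS(X,Y)$ is connected and $D\le n^3$.
\end{enumerate}
\end{theorem}

In particular, throughout the range $d_0\le d\le c\sqrt{n\log n}$,
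\[
\log\log D=\Theta\left(\min\left\{1,\frac{\log d}{\log\log n}\right\}\log n\right).
\]
The implied constant is $1+o(1)$ in range (4), and also in range (2) when $d\to\infty$. Thus, once the average degree exceeds a constant, the diameter is superpolynomial all the way up to the order of the connectivity threshold, where it collapses from $\exp(n^{1-o(1)})$ to a polynomial. Part (4) shows that almost every pair of graphs of suitable density has the property for which the pair in \cite{Jeo} was designed. It also gives $\log\mathbb E D=n^{1+o(1)}$ in that range. A lazy random walk needs at least half the diameter to mix, so our lower bounds carry over to the Markov chain considered in \cite{ADK,Jeo}.

The formula in (2) has a simple explanation. A person with $g-1$ friends can walk around a $g$-cycle of $X$, rotate those friends, and leave. The rotation remains behind as a unit of memory. Memory therefore comes from matching a short cycle in one graph with a vertex of high degree in the other. Degrees are at most about $\log n/\log\log n$, and there are about $d^g$ cycles of length $g$. We wire this many memory cells into a binary counter, and we prove that there is essentially no other source of memory. The latter statement is deterministic, and its simplest case is the following.

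\begin{theorem}\label{thm:girth}
If the girth of $X$ exceeds $2\Delta(Y)$ and the girth of $Y$ exceeds $2\Delta(X)$, then $D(X,Y)\le\min\{e(X),e(Y)\}$.
\end{theorem}

Several ideas come from earlier work. A person rotating friends around a cycle is the ``knob'' of \cite[Lemma 4.1]{Jeo}. Our counter follows the rules of the classical Chinese rings puzzle, and building circuits out of reversible local moves is familiar from \cite{HD,YZ}. Proposition~\ref{prop:distance} is in the spirit of hyperplane arguments for state complexes \cite{GP}. The connectivity assertion in (5) is the theorem of \cite{BCGM,Kri}. We give a short proof because we need a bound on the number of swaps. It combines exchangeable pairs and Wilson's theorem, as in \cite{ADK,AL}, with Krishnan's use of vertex connectivity to protect chosen people.

Section~\ref{sec:background} collects the tools we quote. Section~\ref{sec:upper} proves the structure theorem and the upper bounds. Section~\ref{sec:lower} builds the counter, embeds it in random graphs, and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:open} lists what remains open.

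\subsection{Notation}

Graphs are finite and simple, logarithms are natural unless a base is shown, and ``whp'' means with probability tending to $1$ as $n\to\infty$. We write $e(G)$ for the number of edges of $G$ and $\Delta(G)$ for its maximum degree. For a vertex set $S$, we write $G[S]$ for the induced subgraph, $N(S)$ for the set of vertices with a neighbor in $S$, and $N[S]=S\cup N(S)$. The \emph{cycle rank} of a connected graph is $\rho(G)=e(G)-|V(G)|+1$.

\section{Background}\label{sec:background}

A \emph{placement} is a pair $(x,y)$ consisting of a position and a person, and we regard a configuration as a set of placements. Two placements $(x,y)$ and $(x',y')$ \emph{interact} if $xx'\in E(X)$ and $yy'\in E(Y)$. A swap replaces two interacting placements by $(x,y')$ and $(x',y)$, and we say that it \emph{uses} the edges $xx'$ and $yy'$. These notions are symmetric in $X$ and $Y$. The \emph{dual} of a statement is obtained by exchanging the roles of the two graphs.

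Besides Chernoff's inequality, we use three known results.

\begin{theorem}[Wilson \cite{Wil}]\label{thm:wilson}
If $H$ is a $2$-connected bipartite graph on $m$ vertices that is not a cycle, then $\FS(\Star_m,H)$ has exactly two components, where $\Star_m=K_{1,m-1}$.
\end{theorem}

\begin{theorem}[Chung and Radcliffe \cite{CR}]\label{thm:spectrum}
If $np/\log n\to\infty$, then whp all eigenvalues of the simple random walk on $\G(n,p)$, other than the top one, have absolute value $O(\sqrt{\log n/(np)})$.
\end{theorem}

The third is the Lov\'asz local lemma \cite[Chapter 5]{AS}, with each event weighted by twice its probability.

\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by at most $8$ members of a family of independent random variables. Suppose that, for each variable, the events depending on it have probabilities summing to at most $1/32$. Then with positive probability none of the events occurs.
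\end{lemma}

\section{Upper Bounds}\label{sec:upper}

\subsection{Blocks}

In this subsection and the next, $X$ and $Y$ are arbitrary graphs of maximum degree at most $\Delta$. We decompose the activity in a component of $\FS(X,Y)$ into smaller puzzles which, as seen by any one person or position, are glued together like a tree.

\begin{definition}
A \emph{block system} for a sequence of swaps is a family of \emph{blocks} $K=(A_K,B_K)$, where $A_K\subseteq X$ and $B_K\subseteq Y$ are connected subgraphs with at least one edge, satisfying two conditions.
\begin{enumerate}
\item[(B1)] The graphs $A_K$ are pairwise edge-disjoint, and so are the graphs $B_K$. Every swap in the sequence uses an edge of $A_K$ and an edge of $B_K$ for some $K$, and is then called a \emph{$K$-swap}. Every edge of $A_K$ or $B_K$ is used by some $K$-swap.
\item[(B2)] For each person $y$, every cycle of $T_y=\bigcup\{A_K: y\in V(B_K)\}$ lies in a single $A_K$. Dually, for each position $x$, every cycle of $T_x=\bigcup\{B_K:x\in V(A_K)\}$ lies in a single $B_K$.
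\end{enumerate}
A block is \emph{trivial} if $A_K$ and $B_K$ are single edges. Its \emph{size} is $e(A_K)+e(B_K)$, and its \emph{rank} is $\rho(K)=\rho(A_K)+\rho(B_K)$.
\end{definition}

By (B1) alone, if $y$ has moved then $T_y$ contains the route of $y$ and is connected, and at most $\deg y$ blocks contain $y$. By (B2), if $y\in V(B_K)$ then no walk in $T_y-E(A_K)$ joins two distinct vertices of $A_K$. The dual statements hold for $T_x$.

\begin{lemma}\label{lem:injective}
In a block system, distinct people of $B_K$ finish their last $K$-swaps on distinct positions. Consequently, $A_K$ and $B_K$ have the same number $v_K$ of vertices.
\end{lemma}

\begin{proof}
Suppose $y\neq y'$ both finish on $x$, with $y'$ doing so first. Consider the next $K$-swap involving $x$, and let $z$ be the occupant of $x$ just before it. The occupants of $x$ in the meantime form a walk from $y'$ to $z$ in $T_x-E(B_K)$. Both ends lie in $B_K$, so $z=y'$. Thus $y'$ takes part in a later $K$-swap, a contradiction. This gives $|V(B_K)|\le|V(A_K)|$, and the reverse inequality is its dual.
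\end{proof}

\begin{proposition}\label{prop:blocks}
Every finite sequence of swaps has a block system with the following properties.
\begin{enumerate}
\item[(a)] In each nontrivial block $K$, one of $A_K,B_K$ contains a cycle $Z$ and the other contains an edge $uv$ with $e(Z)\le\deg u+\deg v$. Here degrees are taken in $X$ or $Y$.
\item[(b)] Each nontrivial block $K$ has size at most $9\Delta\rho(K)$.
\item[(c)] If some block has rank at least $3$, then $X$ or $Y$ has a connected subgraph $H$ with $\rho(H)\ge2$ and $e(H)\le\min\{18\Delta\rho(H),73\Delta^2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We add the swaps one at a time, starting with no blocks. To \emph{merge} blocks is to replace them by their coordinatewise union. Suppose the next swap uses $e=xx'$ and $f=yy'$, where $y$ is on $x$ and $y'$ is on $x'$.

If $e$ and $f$ lie in the same block, we change nothing. If neither lies in a block, we create the trivial block $(e,f)$. Otherwise, up to duality, $f\in E(B_K)$ and $e\notin E(A_K)$ for some $K$. In that case we merge all blocks containing any of $x,x',y,y'$, and we add $e$ to the result if it is missing. Both graphs of the new block are connected, because $T_y,T_{y'},T_x,T_{x'}$, when nonempty, are connected and contain $x,x',y,y'$ respectively. By Lemma~\ref{lem:injective}, $y$ and $y'$ finished their last $K$-swaps on distinct vertices of $A_K$. Their routes since then, together with $e$, join these two vertices by a walk that avoids $E(A_K)$. Hence $T_y\cup T_{y'}\cup\{e\}$ contains a cycle $Z$ that lies in none of the old blocks.

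Now (B1) holds for the longer sequence. If (B2) fails because of a cycle $Z$ in some $T_y$, we merge all blocks containing $y$, and we treat failures at positions dually. Each such repair preserves connectivity and (B1) and reduces the number of blocks, so eventually (B2) holds.

Every merge involves at most $4\Delta$ blocks and at most one new edge, and its result contains a cycle $Z$ lying in none of those blocks. The cycle spaces of edge-disjoint graphs are independent, and their sum does not contain such a cycle. So the new rank exceeds the sum of the old ranks. The trivial blocks and the new edge contribute at most $8\Delta+1\le9\Delta$ to the new size, and (b) follows by induction.

If one of the merged blocks is nontrivial, the new block inherits (a). Suppose all are trivial. In a merge of the first kind, $T_y\cup T_{y'}\cup\{e\}$ has at most $\deg y+\deg y'$ edges, so $Z$ and $f$ satisfy (a). In a repair at $y$ we have $e(Z)\le\deg y$, so we may take any edge of the new block at $y$.

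For (c), let $K$ be the first block of rank at least $3$ to be formed. By (b), the blocks merged into it have size at most $18\Delta$, so its size is at most $72\Delta^2+1$. Let $H$ be whichever of $A_K,B_K$ has the larger cycle rank. Then $\rho(H)\ge\rho(K)/2>1$, and (b) gives $e(H)\le18\Delta\rho(H)$.
\end{proof}

\subsection{Distances}

Fix a component $\CC$ of $\FS(X,Y)$ and a walk traversing all its edges. Take a block system for this walk as in Proposition~\ref{prop:blocks}, and let $m\le\min\{e(X),e(Y)\}$ be the number of trivial blocks.

\begin{proposition}\label{prop:distance}
We have $\diam\CC<(m+1)\prod_K v_K^{v_K}$, where the product is over the nontrivial blocks.
\end{proposition}

\begin{proof}
Let $\sigma\in V(\CC)$ and $y\in V(B_K)$. The component of $T_y-E(A_K)$ containing $\sigma^{-1}(y)$ has exactly one vertex of $A_K$, which we call the \emph{projection} of $y$ to $K$. The \emph{profile} of $\sigma$ lists these projections for all nontrivial $K$ and all $y\in V(B_K)$. There are at most $\prod_K v_K^{v_K}$ profiles. We show that configurations $\sigma,\tau$ with equal profiles are at distance at most $m$. Each profile then occurs at most $m+1$ times along a shortest path, which proves the proposition.

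For each person $y$ who lies in a block, take a path $\gamma_y$ in $T_y$ from $\sigma^{-1}(y)$ to $\tau^{-1}(y)$. If $\gamma_y$ used an edge of a nontrivial $A_K$, then its first and last vertices in $A_K$ would be distinct. These are the projections of $y$ under $\sigma$ and $\tau$, so this is impossible. Thus $\gamma_y$ consists of edges of trivial blocks, which are bridges of $T_y$ by (B2).

Fix a walk from $\sigma$ to $\tau$ in $\CC$. Call a trivial block \emph{active} if the walk performs its swap an odd number of times. If $(e,f)$ is a trivial block, then every swap using $e$ also uses $f$. Hence, for either end $y$ of $f$, the edge $e$ lies on $\gamma_y$ exactly when $(e,f)$ is active.

If no block is active, then $\sigma=\tau$. Otherwise, let $(e,yy')$ be the active block whose swap occurs first in the walk. A person must cross the bridges of their path in order, so $e$ is the first edge of both $\gamma_y$ and $\gamma_{y'}$. Therefore $y$ and $y'$ occupy the ends of $e$ in $\sigma$. Swapping them preserves the profile and reduces the number of active blocks by one. After at most $m$ such steps we reach $\tau$.
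\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
By Proposition~\ref{prop:blocks}(a), all blocks are trivial. So $\diam\CC\le m$.
\end{proof}

\subsection{Sparse Random Graphs}

From now on, $X$ and $Y$ are independent copies of $\G(n,p)$, $d=np$, $D=D(X,Y)$, and $\Delta=\max\{\Delta(X),\Delta(Y)\}$.

\begin{proposition}\label{prop:sparseupper}
If $d\le1-\varepsilon$ and $\omega\to\infty$, then $D\le\omega n$ whp. If $1\le d\le(\log n)^{1/100}$, then whp
\[
\log\log D\le(1+o(1))\frac{\log(2d)\log n}{\log\log n}.
\]
\end{proposition}

\begin{proof}
Let $d\le1-\varepsilon$. A vertex whose component contains a cycle begins a path whose last vertex has a second neighbor on the path. The expected number of such vertices is at most $\sum_j jd^j=O_\varepsilon(1)$. Each nontrivial block has one of its two graphs inside such a component, and blocks are edge-disjoint. So the product in Proposition~\ref{prop:distance} is bounded in probability, uniformly over all $\CC$. Since $m\le e(X)\le n$ whp, the first assertion follows.

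Now let $1\le d\le(\log n)^{1/100}$. Whp $\Delta\le\Delta_0:=2\log n/\log\log n$. Consider connected subgraphs with $v\le73\Delta_0^2+1$ vertices and cycle rank $r\ge2$, where $v\le18\Delta_0r$. Choosing a spanning tree and $r$ further edges, we see that their expected number is at most
\[
\binom nv v^{v-2}v^{2r}p^{v-1+r}\le n(ed)^v\left(\frac{v^2d}{n}\right)^r\le n\left(n^{-0.64+o(1)}\right)^r,
\]
because $(ed)^{18\Delta_0}\le n^{0.36+o(1)}$. The sum over $v$ and $r$ tends to $0$. By Proposition~\ref{prop:blocks}(b) and (c), whp every block, for every $\CC$, has size at most $18\Delta_0$.

Let $g$ be least with $(g-1)!\ge n$, so that $g=(1+o(1))\log n/\log\log n$. By Proposition~\ref{prop:blocks}(a), each nontrivial block contains a cycle of length at most $g$ or an edge $uv$ with $\deg u+\deg v>g$. In each of $X$ and $Y$, the expected number of such cycles is at most $gd^g$, and the expected number of such edges is at most
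\[
\frac{nd}2\binom{2n}{g-1}p^{g-1}\le(2d)^g.
\]
Blocks are edge-disjoint, so whp every $\CC$ has at most $(2d)^g\log^2n$ nontrivial blocks. Proposition~\ref{prop:distance} now gives $\log D\le(2d)^g(\log n)^{O(1)}$.
\end{proof}

\subsection{Above the Connectivity Threshold}

Adding edges to $X$ or $Y$ only adds edges to $\FS(X,Y)$. So for Theorem~\ref{thm:main}(5) we may take $p=C\sqrt{\log n/n}$, with $C$ a large constant. Put $t=\lceil20\log n/p\rceil$.

\begin{lemma}\label{lem:delivery}
Whp the following holds for every configuration $\sigma$ and every set $S$ of at most $5t$ positions. If $U$ is a set of $t$ people outside $\sigma(S)$ and $W$ is a set of $t$ positions outside $S$, then some member of $U$ can be brought into $W$ by at most $d^2$ swaps that do not involve $S$.
\end{lemma}

\begin{proof}
Let $k=\lceil200\log n\rceil$. Call $R\subseteq V(X)$ \emph{robust} if $|R|\le d$ and $X[R]$ is $(k+2)$-connected. For a position $z$, let $R(z)$ consist of $z$ together with each other position independently with probability $p/2$.

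We claim that $R(z)$ is robust with probability at least $1-n^{-10}$, over the choice of both $X$ and $R(z)$. For large $C$, Chernoff's inequality shows that, with probability at least $1-n^{-11}$, the size $m'=|R(z)|$ lies in $[d/4,d]$ and $X[R(z)]$ has minimum degree at least $2(k+2)$. In that case, a separator with fewer than $k+2$ vertices leaves a smallest component of some size $j$ with $k+2\le j\le m'/2$. The probability that such a separator exists is at most $\sum_{j\ge1}n^{2j+1}e^{-pjm'/3}\le n^{-11}$. This proves the claim. By Markov's inequality, whp $X$ is such that each $R(z)$ is robust with conditional probability at least $1-n^{-8}$. Fix such an $X$.

Let each person $y$ independently choose a set $N^+(y)$, including each other person with probability $p/2$. We may couple these sets with $Y$ so that $N^+(y)\subseteq N(y)$ for all $y$. Fix $\sigma,S,U,W$. For $y\notin\sigma(S)$, the sets $R_y=\sigma^{-1}(N^+(y)\cup\{y\})$ are independent, and $R_y$ is distributed as $R(\sigma^{-1}(y))$. With probability at least $1-n^{-4}$, the set $R_y$ is robust, $|R_y\cap S|\le k$, $R_y$ meets $W$, and $N^+(y)$ meets $U$. So the probability that every $y$ fails is at most $n^{-4(n-5t)}$. A union bound over the at most $n!\,8^n$ choices of $\sigma,S,U,W$ shows that whp there is always a successful $y$.

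For this $y$, the graph $H=X[R_y\setminus S]$ is $2$-connected and is occupied by $y$ and friends of $y$. Choose $u\in U\cap N^+(y)$ and a path in $H$ from its position to $W$. To advance $u$ one step, walk $y$ to the next vertex of the path, staying in $H$ and avoiding the position of $u$, and then swap $y$ with $u$. This takes at most $d^2$ swaps in total.
\end{proof}

\begin{proposition}\label{prop:above}
If $d\ge C\sqrt{n\log n}$, then whp $\FS(X,Y)$ is connected and $D\le n^3$.
\end{proposition}

\begin{proof}
Whp both graphs have minimum degree at least $20t$, and $X$ has diameter at most $2$. Also, any two disjoint sets of $t$ people are whp joined by an edge, since $n^{2t}e^{-pt^2}\to0$.

Suppose $a$ and $b$ occupy adjacent positions $x$ and $x'$. Apply Lemma~\ref{lem:delivery} repeatedly to bring $2t$ friends of $a$, and $2t$ other friends of $b$, onto $N(x)\setminus\{x'\}$. At each step, let $S$ consist of $x$, $x'$, and the positions already filled. There are three disjoint edges between the two groups. With $a$ and $b$ they form an $8$-vertex subgraph $H\subseteq Y$ consisting of three internally disjoint paths of length $3$ from $a$ to $b$. Its vertices occupy a star centered at $x$.

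Each swap in $\FS(\Star_8,H)$ changes both the sign of the configuration and the partite set of the person at the center. By Theorem~\ref{thm:wilson}, the resulting parity is the only invariant. Exchanging $a$ and $b$ preserves it, so this exchange can be made in $O(1)$ swaps. We then undo the deliveries in reverse order, which is legal because they did not involve $x$ or $x'$. The net effect is to exchange $a$ and $b$ using $O(td^2)$ swaps. Since $X$ has diameter at most $2$, any two configurations differ by at most $3n$ such exchanges. Hence $D=O(ntd^2)=O(n^{5/2}\log^{3/2}n)$.
\end{proof}

\section{Proof of Main Result}\label{sec:lower}

We first construct a counter whose two graphs have only long cycles, so that they can occur inside sparse random graphs. We then show how to immobilize everybody else, and finally we embed the counter.

\subsection{The Graphs $P$ and $Q$}

Fix integers $M\ge2$, $g\ge3$, and $L\ge4$. We grow a graph $P$ of positions and a graph $Q$ of people, together with a starting configuration and a set $\Pi$ of placements. At each stage, $\CC$ denotes the component of $\FS(P,Q)$ containing the starting configuration. Initially $P$ and $Q$ have two isolated vertices each, and both the starting configuration and $\Pi$ consist of two placements, named $\cc_1$ and $\ww_1$. We use three operations.

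\smallskip
\noindent\emph{Leaf, with input $(x,y)\in\Pi$.} Add a position $x^*$ adjacent only to $x$ and a person $y^*$ adjacent only to $y$, with $y^*$ starting on $x^*$. Add $(x^*,y^*)$ and the two \emph{outputs} $(x^*,y)$ and $(x,y^*)$ to $\Pi$.

\smallskip
A \emph{wire} from $(x_0,y_0)$ is the following sequence of $2L$ leaf operations. For $j=1,\dots,L$, apply one with input $(x_{j-1},y_{j-1})$, calling the new vertices $x_j$ and $\lambda_j$. Then apply one with input $(x_j,y_{j-1})$, calling the new vertices $\nu_j$ and $y_j$. The \emph{end} of the wire is the output $(x_L,y_L)$. In $P$, the wire is a path $x_0\cdots x_L$ with a leaf $\nu_j$ at each $x_j$, $j\ge1$. In $Q$, it is a path $y_0\cdots y_L$ with a leaf $\lambda_j$ at each $y_{j-1}$.

\smallskip
\noindent\emph{Join, with inputs $(x,y)$ and $(x',y')$, the ends of two wires just built.} Add the edges $xx'$ and $yy'$, and add the \emph{outputs} $(x,y')$ and $(x',y)$ to $\Pi$.

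\smallskip
\noindent\emph{Latch, with input $(x,y)\in\Pi$.} Add positions $u_1,\dots,u_{g-1}$ so that $xu_1\cdots u_{g-1}$ is a cycle. Add people $z_1,\dots,z_{g-1}$, called \emph{riders}, each adjacent only to $y$, with $z_j$ starting on $u_j$. Add to $\Pi$ all placements of $y$ or a rider on this cycle. With $h=\lfloor g/2\rfloor$, the two \emph{readings} of the latch are $(u_h,z_h)$ and $(u_h,z_{h+1})$.

\smallskip
The construction has $M$ rounds. In round $i$, we apply a latch with input $\ww_i$ and call its readings $\rr_i^0$ and $\rr_i^1$, in that order. If $i<M$, we then take two further steps.
\begin{enumerate}
\item Build a wire from $\cc_i$ and a wire from $\rr_i^0$, and join their ends. Build a wire from the output $(x,y')$ of this join, and call its end $\cc_{i+1}$.
\item Do the same with $\cc_i$ and $\rr_i^1$, calling the final end $\ww_{i+1}$.
\end{enumerate}
Informally, $\cc_i$ certifies that all earlier latches read $0$, and $\ww_i$ grants permission to rotate latch $i$. Each round adds $O(L+g)$ vertices and $O(L+g^2)$ placements. Every vertex of $P$ or $Q$ belongs to at most $g+10$ placements of $\Pi$.

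\subsection{Configurations in $\CC$}

\begin{lemma}\label{lem:undo}
At every stage, all configurations in $\CC$ are subsets of $\Pi$. For each operation there is a map $\sigma\mapsto\bar\sigma$ from the new component to the old one with the following properties.
\begin{enumerate}
\item[(i)] Adjacent configurations have equal or adjacent images.
\item[(ii)] Every placement of $\sigma$ that lies in the old set $\Pi$ belongs to $\bar\sigma$.
\item[(iii)] For a leaf or a join, if $\sigma$ contains an output, then $\bar\sigma$ contains all the inputs. For a latch, if $y$ is on the cycle in $\sigma$, then $\bar\sigma$ contains the input.
\end{enumerate}
\end{lemma}

\begin{proof}
For each operation, we describe two types of configurations, each obtained from a configuration $\bar\sigma$ of the old component. We check that every swap leads from these types to these types, and either fixes $\bar\sigma$ or acts on it as an old swap. All the assertions then follow by induction.

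\emph{Leaf.} The first type is $\bar\sigma\cup\{(x^*,y^*)\}$. The second is obtained from the first, when $(x,y)\in\bar\sigma$, by swapping $y$ and $y^*$. In the first type, this is the only possible swap involving $x^*$. In the second, $x$ is occupied by a person whose only friend is $y$, and $y$ is on a position whose only neighbor is $x$. So the only swap involving $x$ or $x^*$ is the reverse one. All other swaps are old swaps of $\bar\sigma$.

\emph{Join.} The first type is $\bar\sigma$ itself. The second is obtained, when $\bar\sigma$ contains both inputs, by swapping $y$ and $y'$. Consider the old graphs and the old set $\Pi$. In the notation of the first wire, the only people who can occupy $N[x]$ are $y_{L-2},y_{L-1},y_L,\lambda_{L-1},\lambda_L$, and $y$ can occupy only $x_L$ and $\nu_L$. The same holds for the second wire. As $L\ge4$, nobody who can occupy $N[x]$ is equal or adjacent to anybody who can occupy $N[x']$. Also, $y$ and $y'$ are never on adjacent positions. Hence, in the first type, the only swap using a new edge is the intended one. In the second type, the only swap involving $x$ or $x'$ is its reverse.

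\emph{Latch.} The first type is $\bar\sigma$ with the riders on $u_1,\dots,u_{g-1}$ in any order. The second is obtained, when $(x,y)\in\bar\sigma$, by putting $y$ on some $u_j$ and the riders on the rest of the cycle. A rider can swap only with $y$. So, in the first type, a swap involving some $u_j$ requires $y$ to be on $x$. In the second type, a swap involving any position of the cycle takes place within the cycle. These swaps fix $\bar\sigma$, and all others are old swaps of $\bar\sigma$.
\end{proof}

\begin{proposition}\label{prop:counter}
At the end of the construction, $\diam\CC\ge2^M-1$.
\end{proposition}

\begin{proof}
Say that $\sigma\in V(\CC)$ \emph{holds} a placement of $\Pi$ if that placement belongs to the image of $\sigma$ at the stage when it was added to $\Pi$. By (ii) and (iii), a configuration holding an output of a leaf or join also holds its inputs. Following the wires backwards, we find for $i\ge2$ that
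\begin{equation}\label{eq:holds}
\text{if $\sigma$ holds $\ww_i$, then it holds $\rr_{i-1}^1$ and $\rr_1^0,\dots,\rr_{i-2}^0$.}
\end{equation}
Let $\beta_i(\sigma)=1$ if $\sigma$ holds $\rr_i^1$, and let $\beta_i(\sigma)=0$ otherwise. No configuration holds both readings of a latch, since they are added at the same stage and share a position.

Suppose a swap from $\sigma$ to $\sigma'$ changes $\beta_i$. By (i), their images just after the $i$th latch operation differ by a swap involving $u_h$. So the person $y$ of that latch is on its cycle in both images, and by (iii) both $\sigma$ and $\sigma'$ hold $\ww_i$. By \eqref{eq:holds}, either $i=1$ or both satisfy
\[
(\beta_1,\dots,\beta_{i-1})=(0,\dots,0,1).
\]
In particular, a swap changes at most one coordinate of $\beta$. Call a flip of coordinate $i$ \emph{legal} if $i=1$ or the displayed condition holds. Let $t_M$ be the least number of legal flips leading from $(0,\dots,0)$ to $(0,\dots,0,1)$ in $\{0,1\}^M$. The first $M-1$ coordinates must reach $(0,\dots,0,1)$ and later return to zero, and this also suffices. So $t_M=2t_{M-1}+1=2^M-1$.

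It remains to show that $\CC$ realizes every legal flip. For $\beta\in\{0,1\}^M$, obtain $\sigma_\beta$ from the starting configuration by shifting the riders of each latch with $\beta_i=1$ cyclically, so that $z_{j+1}$ is on $u_j$ for $j<g-1$. Suppose $\sigma_\beta\in V(\CC)$ and flipping coordinate $i$ is legal. If $i\ge2$, then $\sigma_\beta$ contains $\cc_1$, $\rr_1^0,\dots,\rr_{i-2}^0$, and $\rr_{i-1}^1$. Perform, in order of construction, the swaps of the leaf and join operations that lead from these placements to $\ww_i$. No placement is an input to two of them, so each swap is available in its turn. If $i=1$, then $\ww_1$ is already present. Now walk the person of $\ww_i$ once around the cycle, in the direction that applies or removes the shift, and undo the earlier swaps. This realizes the flip. Hence $\sigma_{(0,\dots,0,1)}$ lies in $\CC$, at distance at least $t_M$ from the start.
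\end{proof}

\subsection{Freezing the Remaining People}

Identify the vertex sets of $X$ and $Y$ with $\{1,\dots,n\}$. Let $V_1$ consist of the first $\lfloor n/2\rfloor$ vertices and $V_2$ of the rest. A \emph{clean embedding} of the counter is a pair of injective homomorphisms $P\to X[V_1]$ and $Q\to Y[V_1]$ with the following property: if the images of two placements of $\Pi$ interact in $(X,Y)$, then those placements already interact in $(P,Q)$. For example, induced copies of $P$ and $Q$ form a clean embedding.

Put $s=\sqrt{n\log n}/100$. The next lemma extends any clean embedding to a full configuration in which nobody else can ever move. It is a packing statement, in the range of densities treated by Bollob\'as, Janson, and Scott \cite{BJS}. We prove it by a switching argument in the style of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{lem:freeze}
Let $d\le\sqrt{n\log n}$. Whp, for all $M,g,L$ with $|V(P)|\le n/100$ and $(g+10)\Delta\le s$, the existence of a clean embedding implies $D\ge2^M-1$.
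\end{lemma}

\begin{proof}
Let $k=\lceil n^{0.05}\rceil$. Whp both $X$ and $Y$ have the following properties.
\begin{enumerate}
\item[(F1)] For every set $B$ of at most $s$ vertices, $|V_2\setminus N[B]|\ge n^{0.98}$.
\item[(F2)] For all disjoint sets $B_1,\dots,B_k$ of at most $s$ vertices each, at most $n/20$ vertices lie in every $N[B_j]$.
\end{enumerate}
Indeed, a vertex outside $B$ has no neighbor in $B$ with probability at least $(1-p)^s\ge n^{-0.011}$. So (F1) fails for a given $B$ with probability at most $\exp(-n^{0.98})$, and there are only $\exp(n^{0.5+o(1)})$ sets $B$. In (F2), the vertices outside the sets are independently adjacent to all of them with probability at most $(1-n^{-0.011})^k=o(1)$. So the failure probability is at most $e^{-n}$, and there are only $e^{o(n)}$ choices of the sets.

Identify the counter with its image. Choose a bijection $\tau$ from the unused positions to the unused people. Do so to minimize the number of interacting pairs in $\Pi\cup\tau$ that include a placement of $\tau$. If this number is $0$, then adjoining $\tau$ maps $\CC$ isomorphically onto a component of $\FS(X,Y)$, by cleanness. Proposition~\ref{prop:counter} then finishes the proof. So suppose that $(x,y)\in\tau$ belongs to an interacting pair.

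Call a placement \emph{free} if it interacts with nothing in $\Pi\cup\tau$. For a position $u$, let $B(u)$ be the set of people whom $\Pi\cup\tau$ places on some neighbor of $u$. For a person $v$, define the set of positions $B'(v)$ dually. Then
\[
(u,v)\text{ is free}\iff v\notin N(B(u))\iff u\notin N(B'(v)).
\]
Each of these sets has at most $s$ elements, and each vertex lies in at most $s$ of them. By (F1), there are at least $n^{0.98}$ positions $u$ in the domain of $\tau$ for which $(x,\tau(u))$ is free, and at least $n^{0.98}$ for which $(u,y)$ is free.

Greedily select a set $A_1$ of $k$ positions of the first kind and a set $A_2$ of $k$ positions of the second kind. We require that these positions and $x$ be distinct and pairwise nonadjacent. We also require that the sets $B(u)$ for $u\in A_1$ have pairwise intersections of size at most $n^{1/4}$, and likewise the sets $B'(\tau(u))$ for $u\in A_2$. This is possible because each selection excludes at most $\Delta+1+s^2n^{-1/4}=n^{0.75+o(1)}$ positions.

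Let $Z$ be the set of people lying in two or more of the sets $B(u)$ with $u\in A_1$. Then $|N[Z]|\le k^2n^{1/4}(\Delta+1)=o(n)$. Apply (F2) to the sets $B(u)\setminus Z$. It shows that, for all but $n/20+o(n)$ people $y_3$, there is $x_1\in A_1$ with $(x_1,y_3)$ free. Dually, for all but $n/20+o(n)$ positions $x_3$, there is $x_2\in A_2$ with $(x_3,\tau(x_2))$ free. Since $|\tau|\ge0.99n$, some $(x_3,y_3)\in\tau$ satisfies both conditions and has $x_3\notin N[A_1\cup A_2\cup\{x\}]$. Replace the placements of $\tau$ at $x,x_1,x_2,x_3$ by
\[
(x,\tau(x_1)),\qquad(x_1,y_3),\qquad(x_3,\tau(x_2)),\qquad(x_2,y).
\]
These are free and their positions are pairwise nonadjacent. So the number of interacting pairs decreases, a contradiction.
\end{proof}

\subsection{Embedding in Sparse Graphs}

In sparse graphs, the scarce resources are the cycles and stars needed for the latches.

\begin{proposition}\label{prop:sparse}
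Let $d_0\le d\le\log^4n$, where $d_0$ is a large constant. Let $g$ be the largest integer with $g^g\le n$ and $d^g\le n^{1/10}$, and put $M=\lfloor(d/100)^g\rfloor$ and $L=2\lceil\log_2n\rceil+1$. Whp $X[V_1]$ contains an induced copy of $P$ and $Y[V_1]$ contains an induced copy of $Q$.
\end{proposition}

\begin{proof}
Each of $P$ and $Q$ consists of $O(M)$ disjoint \emph{cores}, paths of length $L$ or $L+1$ between cores (\emph{links}), and leaves attached to vertices of links. The cores of $P$ are the latch cycles and some single vertices. The cores of $Q$ are the stars formed by each latch's person and riders, and some single vertices. At most three links end in any core, and each vertex carries at most two leaves outside its core.

Note that $g=\Omega(\log n/\log\log n)$ and $M\le n^{1/10}$, and that $\Delta\le2\log^4n$ whp. Split $V_1$ into sets $U_1,U_2,U_3$ of size at least $n/7$. We first find $M\lceil\log^2n\rceil$ candidates for the latch cores.

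\smallskip
\emph{Cycles.} The expected number $\mu$ of $g$-cycles in $X[U_1]$ is at least $(d/8)^g/(2g)$, which exceeds $M\log^3n$. Condition on one such cycle being present. Another one sharing edges with it consists of $j\ge1$ of its subpaths and $j$ connecting paths. The expected number of these is at most $\sum_{j\ge1}(2g^3/n)^jd^g=o(1)$. So the variance is $O(\mu)$, and whp there are at least $\mu/2$ cycles. A connected subgraph of cycle rank at least $2$ contains a path with two extra edges. The expected number of these on at most $2g$ vertices is $O(g^3d^{2g+1}/n)=o(1)$. So whp the $g$-cycles are induced, disjoint, and joined by no edges.

\smallskip
\emph{Stars.} Reveal the edges of $Y$ between $U_1$ and $U_2$. Splitting $U_2$ into $g$ parts shows that a vertex of $U_1$ has at least $g$ neighbors in $U_2$ with probability at least $(\min\{g,d\}/(16g))^g$. As $g^g\le n$, the expected number of such vertices is at least $(d/16)^g/7$ when $d\le g$. When $d>g$ it is $n^{1-o(1)}$. So whp we can take the first $M\lceil\log^2n\rceil$ of them as centers. Given their degrees, their neighborhoods are independent uniformly random subsets of $U_2$, and so whp they are disjoint.

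\smallskip
\emph{Links.} The rest of the argument is the same for both graphs. Maintain a \emph{pool}, initially $U_3$. To \emph{process} a vertex, reveal its edges to the pool and remove all the neighbors found from the pool. Call the vertex \emph{fertile} if at least five are found. In that case, designate two of them as its leaves and three as its children. While the pool has at least $n/8$ vertices, each processed vertex is fertile with conditional probability at least $0.999$, provided $d_0$ is large.

Write the length of each link as $m_1+m_2+1$ with $m_1,m_2\ge\log_2n$, assigning one number to each end. We now treat the cores in turn. Take an unused candidate, or remove a vertex from the pool if the core is a single vertex. Process the vertices at which links end. For each link end, grow a \emph{fan} with the assigned number of generations. The first generation is one child of the core vertex. Given a generation of size $m$ that is not the last, process its vertices and select $\min\{2m,\lceil n^{0.6}\rceil\}$ of their children as the next generation.

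A step fails only if at least $m/3$ of the $m$ vertices are infertile, which has probability at most $2^m10^{-m}=5^{-m}$. So each fan is completed with conditional probability at least $1/2$, and the candidate succeeds with conditional probability at least $1/10$. If it fails, we try another. Whp every core succeeds within $\log^2n$ trials. Only $n^{0.7+o(1)}$ vertices are removed from the pool in total, so the pool stays large enough.

After all fans have been grown, process their last generations. Whp at least $n^{0.6}/2$ vertices in each of these are fertile. No pair between two last generations has been revealed. For each link, the fertile vertices in its two last generations are joined by an edge with probability at least $1-\exp(-pn^{1.2}/4)$. Choose one such edge, and follow parents back to the cores. Adding designated leaves completes the copy.

Every pair of vertices of the copy that has been revealed to be an edge is an intended edge. The copy has $n^{0.1+o(1)}$ vertices, so whp none of its unrevealed pairs is an edge. It is therefore induced.
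\end{proof}

\subsection{Embedding in Denser Graphs}

In denser graphs the counter is too large to be induced. We instead embed $P$ and $Q$ simultaneously, so that unwanted edges of $X$ never line up with unwanted edges of $Y$.

\begin{proposition}\label{prop:dense}
Let $\log^4n\le d\le\sqrt{n\log n}$. Put $\ell=\lceil4\log n/\log d\rceil$, $L=3\ell$, $g=2L$, and
\[
M=\left\lfloor\eta\min\left\{\frac n{L^2},\frac1{L^4p^2}\right\}\right\rfloor,
\]
where $\eta>0$ is a small absolute constant. Whp there is a clean embedding of the counter.
\end{proposition}

\begin{proof}
Let $G$ be $X[V_1]$ or $Y[V_1]$. Whp all its degrees are $(1+o(1))d/2$, and any two vertices have at most $10\log n$ common neighbors. Let $\pi$ be the stationary distribution of the simple random walk on $G$, and let $\kappa_j(u,v)$ be its $j$-step transition probability. By Theorem~\ref{thm:spectrum}, whp the nontrivial eigenvalues are at most $d^{-1/3}$ in absolute value. Hence
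\begin{equation}\label{eq:mix}
\frac12\le\frac{\kappa_j(u,v)}{\pi(v)}\le\frac32\qquad\text{for all $u,v$ and all $j\ge\ell$.}
\end{equation}
Fix $X$ and $Y$ with these properties.

Let $H$ be $P$ or $Q$, according to the choice of $G$. Its \emph{branch vertices} are those of the placements $\cc_i$, the placements $\ww_i$, and the chosen outputs of joins, together with the positions $u_h$. Since $g=2L$, the graph $H$ consists of branch vertices, internally disjoint paths of length $L$ or $L+1$ between distinct branch vertices (\emph{threads}), and leaves attached to these.

Define a random homomorphism $\varphi\colon H\to G$ as follows. Map the branch vertices independently according to $\pi$. Map each thread to a random walk of the same length, conditioned to have the prescribed ends. Map each leaf to a uniformly random neighbor of the image of its attachment vertex. We claim that, for all $v\in V(G)$ and all distinct nonadjacent $a,b\in V(H)$,
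\begin{equation}\label{eq:local}
\Pr[\varphi(a)=v]=O(1/n),\qquad\Pr\big[\varphi(b)\in N[\varphi(a)]\big]=O(\log n/d).
\end{equation}

To see this, consider a walk $w_0\cdots w_m$ conditioned on its ends, and indices $i,j$ with $j-i\ge\ell$. By reversibility, the law of its two outer parts $w_0\cdots w_i$ and $w_m\cdots w_j$ has density
\[
\frac{\kappa_{j-i}(w_i,w_j)/\pi(w_j)}{\kappa_m(w_0,w_m)/\pi(w_m)}\le3
\]
with respect to two independent unconditioned walks from $w_0$ and $w_m$. At most two threads have $a$, $b$, or the attachment vertex of $a$ or $b$ in their interior. From each of these, remove a segment of $\ell$ edges whose interior avoids those vertices, which is possible as $L=3\ell$. Ignore all other threads and leaves. What remains is a forest with one branch vertex in each component. At the cost of a factor $9$ in probabilities, we may assume that its components are mapped by independent stationary tree-indexed random walks.

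The first bound in \eqref{eq:local} follows at once. If $a$ and $b$ are in different components, the second probability is $O(d/n)=O(\log n/d)$. Otherwise, $\varphi(b)$ is the end of a random walk of at least two steps from $\varphi(a)$. Its penultimate vertex equals $\varphi(a)$ with probability $O(1/d)$. From any other vertex, the last step enters $N[\varphi(a)]$ with probability $O(\log n/d)$. This proves \eqref{eq:local}.

Choose the homomorphisms for $P$ and $Q$ independently. The \emph{level} of a vertex is the round in which it was created, the four initial vertices having level $0$. For each thread, sample in advance a walk for every possible pair of end images. For each leaf, sample in advance a neighbor of every vertex of $G$. Let $\xi_i$ collect all the random choices belonging to level $i$ in both graphs. The $\xi_i$ are independent, and the image of a vertex of level $i$ depends only on $\xi_{i-1}$ and $\xi_i$. The two vertices of a placement in $\Pi$ have levels differing by at most $1$. Call two vertices \emph{near} if their levels differ by at most $3$. We define three kinds of bad events.
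\begin{enumerate}
\item Two distinct, nonadjacent, near vertices of $P$, or of $Q$, have equal or adjacent images. This has probability $O(\log n/d)$.
\item Two vertices of $P$, or of $Q$, that are not near have equal images. By independence, this has probability $O(1/n)$.
\item Two placements of $\Pi$ have interacting images, although their positions are not near or their people are not near. Here the levels of the positions differ by at least $2$, and so do those of the people. The four images are therefore independent, and the probability is $O(p^2)$.
\end{enumerate}
Each event depends on at most $8$ of the $\xi_i$. Each round contributes $O(L)$ vertices and $O(L^2)$ placements. So the events depending on a given $\xi_i$ have total probability
\[
O\left(\frac{L^2\log n}d+\frac{ML^2}n+ML^4p^2\right)=o(1)+O(\eta)\le\frac1{32}.
\]
By Lemma~\ref{lem:lll}, some outcome avoids them all. Avoiding (1) and (2) makes both maps injective, and avoiding (1) and (3) makes the embedding clean.
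\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (1) and the upper bound in (2) are Proposition~\ref{prop:sparseupper}, and part (5) is Proposition~\ref{prop:above}. The upper bounds in (3) and (4) hold because $D<n!$.

Suppose $d_0\le d\le\log^4n$. The counter in Proposition~\ref{prop:sparse} has $n^{0.1+o(1)}$ vertices or fewer, and whp $(g+10)\Delta$ is polylogarithmic. Lemma~\ref{lem:freeze} gives $D\ge2^M-1$ whp, so
\[
\log\log D\ge g\log(d/100)-O(1),\qquad g=(1+o(1))\min\left\{\frac{\log n}{\log\log n},\frac{\log n}{10\log d}\right\}.
\]
In range (2), the first term attains the minimum, which gives the stated bound. In range (3), we obtain $\log\log D\ge(1/100-o(1))\log n$.

Finally, take $c=10^{-5}$ and suppose $\log^4n\le d\le c\sqrt{n\log n}$, so that $\Delta\le2d$ whp. The counter in Proposition~\ref{prop:dense} has $O(ML)\le n/100$ vertices when $\eta$ is small. If $d\le n^{1/3}$, then $L=o(\log n)$, so $(g+10)\Delta\le s$ and $M=\Omega(n/L^2)$. If $d>n^{1/3}$, then $g\le72$, so $(g+10)\Delta\le164d\le s$ and $M=\Omega(n/\log n)$. In both cases, Lemma~\ref{lem:freeze} gives $D\ge2^M-1\ge\exp(n/\log^2n)$ whp. If moreover $n^\varepsilon\le d\le\sqrt n$, then $L=O_\varepsilon(1)$ and $p^2\le1/n$, so $M=\Omega_\varepsilon(n)$. \qed

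\section{Open Questions and Future Directions}\label{sec:open}

\subsection{Sharper Estimates}

In range (3), Theorem~\ref{thm:main} determines $\log\log D$ only up to a constant factor. We have not optimized the exponents $1/100$ and $4$. The count of short cycles and large stars suggests the following formula.

\begin{conjecture}
If $d=(\log n)^\alpha$ for a fixed $\alpha>0$, then whp $\log D=n^{\min\{\alpha,1\}+o(1)}$.
\end{conjecture}

We have proved this for $\alpha\le1/100$ and for $\alpha\ge4$. In range (4), a logarithmic factor separates our best lower bound on $\log D$ from the trivial upper bound. A person moving in a graph with two independent cycles can store a permutation rather than a rotation, which might close the gap.

\begin{question}
If $d=n^\alpha$ for a fixed $0<\alpha<1/2$, is $\log D=\Theta(n\log n)$ whp?
\end{question}

\subsection{The Two Transitions}

We do not locate either transition beyond a constant factor. At the lower one, long wires need many pendant edges, so a giant component may not be enough to support a counter.

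\begin{question}
Is $D$ superpolynomial whp for every constant $d>1$? At the upper transition, does $D$ become polynomial exactly when $\FS(X,Y)$ becomes connected?
\end{question}

\subsection{Expectations}

Our lower bounds on $D$ imply the corresponding bounds on $\mathbb ED$, and the upper bounds in ranges (3) and (4) hold for every pair of graphs. In the other ranges, our upper bounds concern typical values only. It would be interesting to know whether rare pairs with unusually many short cycles dominate the expectation in range (2).

\end{document}
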